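# AC Oscillation of a Driven Spin Soliton: A Proof from the Gross–Pitaevskii Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and a variational model indicate that a spin soliton in a two-component Bose–Einstein condensate oscillates under a constant force. We prove this for the full one-dimensional Gross–Pitaevskii equations when $2g_2=g_1+g_3$ and $g_1<g_3\le 3g_1$. This range includes the simulated couplings $(1,2,3)$, and the force is the only small parameter. The spin soliton lies on a closed loop of stable solitons that covers the whole momentum band. The driven solution follows this loop for a number of cycles that diverges as the force tends to zero. The variational period is exact in this limit, whereas the variational amplitude is a strict underestimate, by at most $1/27$ of its value. The residual shift of the trajectory always points along the force.

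---

A steady drive can produce periodic motion, as in the Josephson effect and in Bloch oscillations. Zhao et al. [1] found an example that needs neither a lattice nor a fixed junction: a spin soliton whose bright component is pulled by a constant force. Their evidence was numerical, supported by a trial function of uniform total density.

Related oscillations were predicted for magnetic solitons [2] and for impurities in a quantum liquid [3]. Bresolin et al. [4] interpreted the condensate effect as Josephson physics and derived the trajectory in the Landau–Lifshitz limit of nearly equal couplings. Variational treatments were developed further in [5], and Rabec et al. [6] observed the oscillation in a weakly immiscible mixture. These theories assume that the soliton follows a smooth, stable band adiabatically. This is not automatic, since impurity bands can have cusps [3]. On the rigorous side, dark–bright solitons have been constructed in the miscible regime [7], and stability has been proved when the bright component is empty [8]. Both works leave open the stability of solitons with a nonzero bright component. The spin soliton lies in the immiscible regime.

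In this paper we prove that the band exists, that it is stable, and that the driven solution follows it. Away from its top, the band is neither known in closed form nor a perturbation of a solvable model. The main new tool is a stability criterion that avoids computing it. Its hypotheses are checked by maximum principles for the ratio of the two densities.

**Spin solitons in a two-component BEC.** Write $\psi=(\psi_+,\psi_-)^T$, $n=|\psi_+|^2$ and $\eta=1-|\psi_-|^2$. Up to constant phase rotations, the model of [1] is

$$H=\int\Big[\tfrac12|\psi'|^2+\tfrac{g_1}{2}n^2-g_2n\eta+\tfrac{g_3}{2}\eta^2\Big]dx,\qquad i\partial_t\psi=\frac{\delta H}{\delta\psi^*}-Fx\,\Pi\psi, \tag{1}$$

where $\Pi$ projects on the bright component $\psi_+$. We consider finite-energy data with $x\psi_+\in L^2$. The energy-space Cauchy theory for $F=0$ is given in [8]. Its local contraction argument also applies with the force, because the propagator of $-\frac12\partial_x^2-Fx$ is bounded on $H^1$ over finite times.

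Let $N=\int n$ and $X=N^{-1}\int xn$. The momentum $P=\int\mathrm{Im}\,\psi^\dagger\psi'-[\arg\psi_-]_{-\infty}^{\infty}$ is defined modulo $2\pi$, and we follow it continuously. The exact balance laws are

$$\dot N=0,\qquad \dot P=NF,\qquad \dot H=NF\dot X. \tag{2}$$

We assume

$$2g_2=g_1+g_3,\qquad g_1<g_3\le3g_1, \tag{3}$$

and put $c_s^2=g_2-g_1$ and $\gamma=c_s^2/g_3\in(0,\frac13]$. The spin soliton of [1] is

$$\psi=(\mathrm{sech}\,c_sx,\ i\tanh c_sx)^T,\qquad N=2/c_s,\quad P=\pi,\quad H=c_s. \tag{4}$$

A state near a soliton $U$ with $|U|>0$ can be written $\psi=e^{i\vartheta(x)}(U+\phi)$ with $\mathrm{Im}\,U^\dagger\phi=0$. Its distance $\mathsf d$ from $U$ is defined by $\mathsf d^2=\|\vartheta'\|_{L^2}^2+\|\phi\|_{H^1}^2$. Solitons are identified up to translations and constant phases.

**The AC oscillation of a spin soliton.** Our main result is the following.

**Theorem 1.** *Assume (3). There are a smooth, even, $2\pi$-periodic function $E$, strictly increasing on $[0,\pi]$, and constants $C,F_0>0$ with this property. For $0<|F|\le F_0$ and $0\le t\le\ln(1/|F|)/(2C|F|)$, the solution starting from (4) stays within $\mathsf d^2\le C|F|e^{C|F|t}$ of a soliton, and*

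$$X(t)=\frac{E(\pi+NFt)-E(\pi)}{NF}+X_{\rm r}(t),\qquad 0\le \mathrm{sgn}(F)\,X_{\rm r}(t)\le Ce^{C|F|t}. \tag{5}$$

*The first term has period $T$ and peak-to-peak amplitude $\mathcal A$ given by*

$$T=\frac{\pi c_s}{|F|},\qquad \frac{c_s^2}{2|F|}<\mathcal A<\Big(1+\frac{\gamma^2}{3}\Big)\frac{c_s^2}{2|F|}. \tag{6}$$

The leading trajectory starts against the force and reverses exactly twice per period. Over any fixed number of cycles the remainder is $O(1)$, while the amplitude is of order $1/|F|$. On the whole time interval the remainder is $O(|F|^{-1/2})$.

**Negative-positive mass transition.** A soliton of velocity $v$ and chemical potential $\mu$ is a critical point of $S=H-vP-\mu N$. We call it *nondegenerate* if the Hessian of $S$ is nonnegative on $\delta P=\delta N=0$ and vanishes there only on translations and the two phase rotations. This is the usual energy–momentum condition for stability [9].

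**Theorem 2.** *Assume (3). There is a smooth loop $U_P$, $P\in\mathbb R/2\pi\mathbb Z$, of nondegenerate solitons with $N=2/c_s$, and $U_\pi$ is (4). The energy $E(P)=H(U_P)$ is even, $E'=v>0$ on $(0,\pi)$, and*

$$-\gamma^2c_s/3<E(0)<0. \tag{7}$$

*The inertial mass $1/E''$ is $-2/c_s$ at $P=\pi$ and is positive at $P=0$. The loop persists, with $v>0$ on $(0,\pi)$, for all $(g_1,g_2,g_3,N)$ close to these values.*

The proof occupies Appendices A–D.

**Quasiparticle model.** Define the excess energy $\Delta(t)=H(\psi(t))-E(P(t))$. Integrating (2) gives the identity

$$NF\,[X(t)-X(0)]=E(P(t))-E(P(0))+\Delta(t)-\Delta(0). \tag{8}$$

The quasiparticle picture is therefore valid exactly when $\Delta$ stays small.

**Theorem 3.** *Take any loop from Theorem 2 and initial data close to it with the same $N$. For small $|F|$,*

$$0\le \mathsf d(t)^2/C\le\Delta(t)\le C\,(\Delta(0)+|F|)\,e^{C|F|t} \tag{9}$$

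*as long as the right side stays below a fixed constant. Here $\mathsf d(t)$ is the distance to $U_{P(t)}$.*

Appendix E proves this. It follows the energy method for solitons in slowly varying fields [10]. Errors of the same size were obtained by Holmer and Malik [11] for a scalar gray soliton in a momentum field.

For the data (4) we have $\Delta(0)=0$ and $P(t)=\pi+NFt$. Then (8) and (9) give (5), with $X_{\rm r}=\Delta/(NF)$. Moreover $T=2\pi/(N|F|)$ and $\mathcal A=(c_s-E(0))/(N|F|)$, so (7) gives (6). This proves Theorem 1.

**Discussion.** The model of [1] amounts to the band $E=c_s\sin^2(P/2)$, in which the soliton spreads out completely at $P=0$. The true soliton remains bound there, which increases the amplitude. The sign of $X_{\rm r}$ agrees with the downward shift seen in [1] for $F<0$ and with the radiative drift predicted in [3]. Theorems 2 and 3 also show that the oscillation survives small errors in the couplings, the atom number and the initial profile. For $F=0$ they give orbital stability of the whole band.

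The threshold $F_0$ is not computed, so no particular force such as $|F|=0.01$ is certified. We do not treat $g_3>3g_1$ (beyond a neighbourhood of the endpoint), traps, three dimensions, or longer times.

## Appendix A: Travelling solitons and the top of the band

Rescale so that $g_3=1$. Then $c_s^2=\gamma$, $g_2=b:=1-\gamma$ and $g_1=a:=1-2\gamma$. Put $q=\gamma/b\le\frac12$.

We use symmetric profiles, $U(-x)=U(x)^*$, of the form $U=(fe^{ivx},\rho e^{i\theta})^T$. Set

$$r=\rho^2=1-\eta,\qquad j=\eta^2/r,\qquad \kappa^2=-2\mu-v^2,\qquad R=\kappa^2+v^2.$$

Current conservation gives $r\theta'=-v\eta$, so $\rho>0$ when $v\ne0$. The amplitudes satisfy

$$\rho''=v^2(\rho^{-3}-\rho)+2(bn-\eta)\rho,\qquad f''=\kappa^2f+2(an-b\eta)f. \tag{A1}$$

Throughout, $\kappa>0$ and $R<1$.

*Coercivity and local continuation.* The functionals $H,P,N$ are continuous polynomials in $(\vartheta',\phi)\in L^2\times H^1$. Since $\mathrm{Im}\,U^\dagger\phi'=-\mathrm{Im}\,U'^\dagger\phi$, the top-order part of the Hessian is $|\phi'|^2+|U|^2\vartheta'^2$. At infinity $\phi_-=\sigma U_-$ with $\sigma$ real, and the Hessian density becomes

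$$\sigma'^2+4\sigma^2-4v\sigma\vartheta'+\vartheta'^2+|\phi_+'-iv\phi_+|^2+\kappa^2|\phi_+|^2 .$$

This is coercive because $|v|<1$. The Hessian is thus a compact perturbation of a coercive form. Nondegeneracy therefore implies coercivity on $\delta P=\delta N=0$, transversally to the symmetries.

The symmetry modes are not symmetric profiles. Hence the implicit function theorem continues a nondegenerate soliton uniquely among symmetric profiles, smoothly in $(P,N,g_i)$. By the profile equations, the continued solitons and their parameter derivatives approach their limits exponentially.

*The spin soliton is nondegenerate.* In this paragraph take $U=(f,\tanh c_sx)^T$ with $f=\mathrm{sech}\,c_sx$, so that $n=\eta=f^2$. Write $\delta\psi_+=\delta f+if\beta$ and $\delta\psi_-=h_1+ih_2$. The Hessian is

$$\int\!\big[h_1'^2+\gamma(4-6n)h_1^2\big]+\int\!\big[\delta f'^2+\gamma(1-6n)\delta f^2\big]+b\!\int(\delta\eta-\delta n)^2+\int n\beta'^2+\int\!\big[h_2'^2-2\gamma nh_2^2\big].$$

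The first form is nonnegative, with kernel $\mathrm{sech}^2c_sx$. The second is nonnegative for $\delta f\perp f$, with kernel $f'$ [12]. The third forces the two translations to agree.

Expand $h_2$ in Legendre polynomials of $\tanh c_sx$, as is standard for the black soliton [8]. The last form is then at least $-4c_s\bar h^2$, where $\bar h=\int nh_2/\int n$. Equality holds only on the span of $1$ and $\tanh c_sx$. The constraint $\delta P=\int n\beta'-4\bar h=0$ gives $\int n\beta'^2\ge8c_s\bar h^2$. So the Hessian is nonnegative, and only the symmetry modes are null.

## Appendix B: The shape of the soliton

In Appendices B–D, unmarked integrals over $x$ run over $x>0$, and a subscript $0$ denotes the value at $x=0$. Let $\mathsf N=\int n=\gamma^{-1/2}$, $\mathsf M=\int\eta$ and $\mathsf I=\int j$.

Suppose that $\rho,f>0$, that $n'<0$ for $x>0$, and that $n''(0)<0$. We may then use $n$ as a variable, with $D=n\,d/dn$ and $\zeta=n/n_0$. Define

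$$k=\frac\eta n,\quad y=1-k,\quad \ell=Dy,\quad w=\frac12\int_0^n n\ell\,dn,\quad z=\frac w{n^2},\quad \lambda=\gamma-by,\quad \varepsilon=\gamma-R .$$

Note that $d\eta/dn=k-\ell$ and $Dz=\ell/2-2z$. Integrating (A1) once gives

$$A:=\rho'^2=\eta^2-b\eta n+2bw-v^2j,\qquad B:=f'^2=n\Gamma,\qquad \Gamma=\kappa^2-\Phi,\quad \Phi=n(\lambda+2bz). \tag{B1}$$

In particular,

$$D(\Phi/n)=-4bz,\qquad D\Phi=n(\lambda-2bz),\qquad D^2\Phi=n(\lambda-2b\ell+2bz).$$

Differentiating $\eta'^2=4rA$ and $n'^2=4nB$ gives

$$\eta''=4(1-v^2)\eta-6\eta^2-4bn+6b\eta n-4bw,\qquad n''=4\kappa^2n+6an^2-6b\eta n-4bw .$$

Since $\kappa^2<1-v^2$, these equations show that $y\to y_\infty=\varepsilon/(1-R)$ and $\ell\to0$ as $x\to\infty$. The convergence is uniform on compact families of solitons. Forming $\eta n''-n\eta''$ yields

$$(n^2y')'=n^2(my-4\varepsilon),\qquad m=4(b+\varepsilon)-6\gamma\eta+4bnz. \tag{B2}$$

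Now divide by $n^2$ and differentiate, using $y'=\ell n'/n$ and $(n'/n)'=-2D\Phi$. This gives

$$-\frac{(n'^2\ell')'}{n'^2}+c\,\ell=s,\qquad \begin{aligned}c&=4(b+\varepsilon)+n[4\gamma-(8b-12\gamma)y-8bz-4b\ell],\\ s&=ny(6\gamma k+4bz).\end{aligned} \tag{B3}$$

At $x=0$ the first term means $-3\ell''(0)$, so the maximum principle also applies there.

We call such a soliton *admissible* if

$$\varepsilon\ge-\tfrac1{100},\qquad |y|\le q,\qquad |\ell|\le\gamma/3 .$$

**Lemma 1.** *An admissible soliton has $\varepsilon>0$, $0<y<q$ and $0<\ell\le0.28\gamma$. As functions of $n$, $\Phi$ is concave and $\ell$ is nondecreasing. Moreover,*

$$\ell_0\le2.31\,\gamma n_0y_0k_0,\qquad b\ell_0\le\tfrac12\lambda_0,\qquad \gamma n_0\le\kappa^2/n_0\le\tfrac54\lambda_0,\qquad w\ge w_0\zeta^{7/2}. \tag{B4}$$

*Step 1: signs.* Admissibility gives $k\ge\frac12$, $n\le2$ and $|z|\le\gamma/12$. Hence $m>0.4$ and $6\gamma k+4bz>0$. The bracket in $c$ is at least $\gamma(12\gamma-6)\ge-\frac34$, so $c>1>4bn|\ell|$. By the maximum principle in (B2), and then in (B3), the functions $y$, $\ell$ and $z$ have the strict sign of $\varepsilon$. They vanish if $\varepsilon=0$.

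Suppose $\varepsilon\le0$. Then $\Phi/n\ge\gamma$ and $\Phi/n$ is nondecreasing, so $\Gamma\ge\kappa^2(1-\zeta)$. Therefore $\mathsf N=\int_0^{n_0}dn/(2\sqrt\Gamma)\le n_0/\kappa$. Since $\kappa^2=\Phi_0\ge\gamma n_0$, this gives $\gamma\mathsf N^2\le n_0\le\eta_0<1$, a contradiction.

So $\varepsilon>0$, and the same comparison reverses to $\mathsf N\ge n_0/\kappa$. That is,

$$\gamma n_0\le\kappa^2/n_0=\lambda_0+2bz_0. \tag{B5}$$

Also $n''(0)<0$ means $\lambda_0>2bz_0$. Thus $y\le y_0<q$.

*Step 2: $\ell$ is nondecreasing in $n$.* Put $u=\ell n^{-\nu}$ and $\varpi=n'^2n^{2\nu}$. Equation (B3) becomes

$$(\varpi u')'=-\varpi uh,\qquad h=s/\ell-c+4\nu(\nu+2)\Gamma-6\nu D\Phi .$$

With $\sigma=D\ln u$, direct differentiation gives

$$Dh=-\sigma(s/\ell-4bn\ell)+(1-\nu)s/\ell+n\Theta, \tag{B6}$$

$$\Theta=2\gamma+(10b-24\gamma)y-(4\nu^2+14\nu)\lambda+[16(1+\nu)b-12\gamma]\ell+(8\nu^2+4\nu-4)bz-8byz/\ell .$$

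Take $\nu=0$. Then

$$\frac{s}{n\ell}+\Theta=y\Big[\frac{6\gamma k-4bz}{\ell}+10-34\gamma\Big]+2\gamma-4bz+(16b-12\gamma)\ell>0,$$

because $(6\gamma k-4bz)/\ell\ge8$. If $h\ge0$, then also $s/\ell\ge c>4bn\ell$. So $h'<0$ wherever $\ell'\ge0$ and $h\ge0$.

Suppose $\ell'>0$ somewhere. Since $\ell'(0)=0$ and $\ell\to0$, there is an interval on which $\ell'>0$ and at whose ends $\ell'=0$. At its right end $h\ge0$, and hence $h>0$ throughout its interior. Then $\varpi\ell'$ is strictly decreasing there, which is impossible.

Thus $\ell$ is nondecreasing in $n$. It follows that $z\le\ell/4$, and that $\Phi$ is concave since $D^2\Phi-D\Phi=2bn(2z-\ell)$.

*Step 3: the size of $\ell$.* The maximum of $\ell$ is at $x=0$, so $c_0\ell_0\le s_0$. Let $\Lambda=\lambda_0/\gamma\in(0,1]$, so that $y_0=q(1-\Lambda)$. Using $z_0\le\ell_0/4$ and $6b\ell_0\le2\gamma$, we get

$$\ell_0\big\{4b-\gamma n_0[(9-12q)(1-\Lambda)-2]\big\}\le6\gamma n_0y_0k_0 .$$

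Put $d=\frac13-\gamma$. Convexity of $q(\gamma)$ gives $9-12q\le3+27d$, and (B5) gives $n_0\le\Lambda+\frac16$. Hence $n_0(1-3\Lambda)\le\frac3{16}$ and $n_0(1-\Lambda)\le\frac{49}{144}$. The braces are therefore at least $\frac83+4d-\frac1{16}-3.07d>2.6$, and

$$\ell_0\le(6/2.6)\,\gamma n_0y_0k_0 .$$

Since $b\le1/(1+y_0)$, we have $by_0k_0\le\max_y y(1-y)/(1+y)<0.172$. So $b\ell_0\le0.4\gamma n_0$, and (B5) gives the second and third bounds in (B4). Finally $\lambda_0\le\gamma(1-2y_0)$, which yields

$$\lambda_0y_0k_0\le0.0963\gamma,\qquad \ell_0\le2.89\lambda_0y_0k_0\le0.28\gamma,\qquad \frac{k_0}{k_0-\ell_0}\le1.14. \tag{B7}$$

*Step 4: the lower bound on $w$.* At $x=0$, (B2) gives $m_0y_0\le4\varepsilon$. Hence $y_\infty/y_0\ge1-\frac32q\eta_0\ge\frac14$. By Step 3,

$$s/\ell\ge2.6\,\zeta\,(1-\tfrac32q\eta_0)\ge0.65\,\zeta>4bn\ell .$$

Take $\nu=\frac32$. Using $z\le\ell/4$ and $b\ell\le\lambda/2$,

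$$\Theta\le12\gamma-40\lambda+(45-12q)b\ell\le\gamma[12-(17.5+6\gamma)\Lambda].$$

We also have $\eta_0\le n_0\le\frac54\Lambda$ and $q\le\frac32\gamma$. So wherever $\sigma\ge0$, (B6) gives

$$\frac{Dh}{\zeta}\le-1.3+\gamma n_0[14.925-(17.5+6\gamma)\Lambda]\le-1.3+\frac{5\gamma\,(14.925)^2}{16(17.5+6\gamma)}<-0.1 .$$

Thus $h'>0$ wherever $u'\le0$.

Suppose $u'<0$ somewhere, and let $x_1$ be the last preceding zero of $u'$. Then $h>0$ just after $x_1$. From there on $h$ increases and $\varpi u'$ decreases, for all $x$. Since $\varpi$ is bounded, $u$ would become negative, which is false.

So $\ell n^{-3/2}$ is nonincreasing in $n$. This gives $Dw\le\frac72w$, and the last bound in (B4) follows. ∎

## Appendix C: The stability of the moving solitons

**Lemma 2.** *Every admissible soliton is nondegenerate.*

*Step 1: elimination of the phases.* The phases $\theta_\pm$ enter the density of $S$ only through $\frac12r(\theta_-'+v\eta/r)^2+\frac12n(\theta_+'-v)^2$. By the Cauchy–Schwarz inequality, the constraints $\delta P=\delta N=0$ make their contribution to the Hessian at least $2v^2(\delta\mathsf I)^2/(\mathsf N+\mathsf I)$. Here $\delta\mathsf I$ is computed from the even part of the perturbation.

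Write $\delta\rho=\rho'\xi_1$ and $\delta f=f'\xi_2$. By Lemma 1, $\eta'n'>0$ for $x>0$. Using the derivative of (A1) and integrating by parts, half the amplitude Hessian for a perturbation of definite parity is

$$\mathrm{f.p.}\!\int(A\xi_1'^2+B\xi_2'^2)+Q_c,\qquad Q_c=b\int\eta'n'(\xi_1-\xi_2)^2 .$$

For odd perturbations the $\xi_i$ are regular. The form is then nonnegative and vanishes only on translations.

For even perturbations the $\xi_i$ are odd, with a simple pole at $0$. The symbol f.p. denotes Hadamard's finite part, which removes exactly the boundary term there. It suffices to treat smooth perturbations for which the $\xi_i$ and their derivatives grow at most polynomially. These are dense. Once nonnegativity is known, they also include every null vector, by the linearized equations and $\kappa^2<1-v^2$.

For smooth even functions define

$$\langle g,h\rangle_1=\mathrm{f.p.}\!\int gh/A,\qquad \langle g,h\rangle_2=\mathrm{f.p.}\!\int gh/B .$$

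Put $\chi_1=A\xi_1'$ and $\chi_2=B\xi_2'$. Then $\delta\mathsf I=-\langle j,\chi_1\rangle_1$ and $\delta\mathsf N=-\langle n,\chi_2\rangle_2$. We must prove that

$$Q=\langle\chi_1,\chi_1\rangle_1+\langle\chi_2,\chi_2\rangle_2+Q_c+\frac{v^2\langle j,\chi_1\rangle_1^2}{\mathsf N+\mathsf I}>0$$

for every nonzero perturbation with $\langle n,\chi_2\rangle_2=0$.

Each form $\langle\cdot,\cdot\rangle_i$ is positive definite on the hyperplane $g(0)=0$. So if $\langle g,g\rangle_i<0$, the form is positive definite on the orthogonal complement of $g$. The reverse Cauchy–Schwarz inequality follows:

$$\langle g,h\rangle_i^2\ge\langle g,g\rangle_i\langle h,h\rangle_i\quad\text{for all }h. \tag{C1}$$

*Step 2: an identity.* From (B1) we get $\eta^2\,dA/d\eta=2\eta A-4b\eta w-v^2j^2$. With $\eta'^2=4rA$, this gives

$$2(\eta^2/\eta')'=2\eta+j+(4b\eta w+v^2j^2)/A .$$

The finite-part integral of the left side is zero.

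Choose $p=p_0\zeta^{9/4}$ with $p_0^2=4b\eta_0w_0$. By Lemma 1 and $\eta\ge\eta_0\zeta$, we have $p^2\le4b\eta w$, with equality at $x=0$. Therefore

$$-\langle p,p\rangle_1-v^2\langle j,j\rangle_1\ge2\mathsf M+\mathsf I. \tag{C2}$$

By (B4) we also have $p_0^2\le2.31\,b\gamma y_0k_0^2n_0^4$.

*Step 3: the bright sector.* Set $\Gamma=\kappa^2\tau^2$. Then $n\,dx=(n_0/\kappa)\varphi\,d\tau$ on $0<\tau<1$, where $\varphi=\kappa^2/(n_0\,d\Phi/dn)$. Concavity of $\Phi$ makes $\varphi$ nonincreasing in $\tau$. Write $\varphi(\tau)=\mathfrak m((\tau,1])$ for a positive measure $\mathfrak m$, with moments $\mathfrak m_\alpha=\int\tau^\alpha d\mathfrak m$. Then

$$\mathsf N=\frac{n_0}{\kappa}\mathfrak m_1,\qquad \langle n,n\rangle_2=-\frac{n_0}{\kappa^3}\mathfrak m_{-1}<0,\qquad 1-\zeta=\int\min(\tau,\tau_1)^2\,d\mathfrak m(\tau_1).$$

The last formula gives $1-\zeta\le\tau\int_0^\tau\varphi$. Hence

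$$I_2:=\int_0^1(1-\zeta)^2\varphi\,\tau^{-2}d\tau\le\mathfrak m_1^3/3 .$$

Similarly, $I_1:=\int_0^1(1-\zeta)\varphi\,\tau^{-2}d\tau$ is a double integral against $\mathfrak m$. For $\tau_1\le\tau_2$ its symmetrized kernel is $(3\tau_1-\tau_1^2/\tau_2)/2\le\sqrt{\tau_1\tau_2}$. By Hölder's inequality, $I_1^2\le\mathfrak m_{1/2}^4\le\mathfrak m_{-1}\mathfrak m_1^3$.

Let $\tilde p=p_0\zeta-p$, so that $0\le\tilde p\le\frac54p_0\zeta(1-\zeta)$. The form is positive on the orthogonal complement of $n$. There we obtain $\langle p,\chi_2\rangle_2^2\le Z_2\langle\chi_2,\chi_2\rangle_2$, with

$$Z_2=\langle\tilde p,\tilde p\rangle_2+\frac{\langle\tilde p,n\rangle_2^2}{|\langle n,n\rangle_2|}\le\frac{25p_0^2}{16n_0\kappa^3}\Big(I_2+\frac{I_1^2}{\mathfrak m_{-1}}\Big)\le\frac{25p_0^2\mathsf N^3}{12n_0^4}\le4.82\,by_0k_0^2\,\mathsf N<0.55\,\mathsf N .$$

The last step uses $by_0k_0^2\le\max_y y(1-y)^2/(1+y)<0.114$.

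*Step 4: the coupling term.* Integration by parts and the Cauchy–Schwarz inequality give

$$(\langle p,\chi_1\rangle_1-\langle p,\chi_2\rangle_2)^2\le Z_1Q_c,\qquad Z_1=\int\frac{p'^2}{b\eta'n'}\le\frac{81p_0^2}{16bn_0^4(k_0-\ell_0)}\int n^2 .$$

Since $\varphi$ is nonincreasing, $\int f'^2=\kappa n_0\int_0^1\tau^2\varphi\le\kappa^2\mathsf N/3$. On the line, the sharp Gagliardo–Nirenberg inequality [13] reads $\|f\|_4^4\le3^{-1/2}\|f'\|_2\|f\|_2^3$. It gives $\int n^2\le\frac23\kappa\mathsf N^2$.

By (B4), $\kappa\le\frac54\lambda_0\mathsf N$, so $\gamma\int n^2\le\frac56\lambda_0\mathsf N$. With (B7),

$$Z_1\le11.2\,\lambda_0y_0k_0\,\mathsf N<0.37\,\mathsf N .$$

*Step 5: conclusion.* We have $Z_1+Z_2<\mathsf N$ and $\langle p,\chi_1\rangle_1^2\le(Z_1+Z_2)(Q_c+\langle\chi_2,\chi_2\rangle_2)$. Therefore

$$Q\ge\langle\chi_1,\chi_1\rangle_1+\frac{\langle p,\chi_1\rangle_1^2+v^2\langle j,\chi_1\rangle_1^2}{\mathsf N+\mathsf I}.$$

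If $\langle\chi_1,\chi_1\rangle_1<0$, then (C1) and (C2) give

$$Q\ge|\langle\chi_1,\chi_1\rangle_1|\,\frac{2\mathsf M-\mathsf N}{\mathsf N+\mathsf I}>0,$$

because $k>\frac12$.

Otherwise all four terms of $Q$ are nonnegative. Then $Q=0$ forces $\chi_2=0$ and $Q_c=0$. Since $\xi_2$ is odd, this means $\xi_1=\xi_2=0$. The only remaining null vectors are the constant phases. ∎

## Appendix D: Continuation through the band

The local family through (4) contains the exact moving spin solitons of [1]. They have $N=2\sqrt{c_s^2-v^2}/c_s^2$ and, for $v>0$, momentum $2v(\mathsf N+\mathsf I)=2\arccos(v/c_s)$. Their $N$ changes only at second order in $v$. So on our fixed-$N$ branch $v'(\pi)=-c_s/2$, and $v>0$ just below $P=\pi$.

As long as $\rho>0$, continuity gives

$$P=2v(\mathsf N+\mathsf I). \tag{D1}$$

If $v=0$, both components are real up to constant phases, so $P\in\pi\mathbb Z$. Hence $v$ cannot vanish on $(0,\pi)$.

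The conditions $f>0$, $n'<0$ and $n''(0)<0$ are open along the branch. On compact sets this follows from smooth dependence, and in the tail from (A1). The functions $y$ and $\ell$ vary continuously in the supremum norm, and $\varepsilon,y,\ell$ vanish at $P=\pi$. So the branch is admissible just below $\pi$. Lemma 1 makes the admissibility inequalities strict, so admissibility is an open condition.

Let $(P_*,\pi)\subset(0,\pi)$ be the maximal interval of admissible continuation. On it, $A(0)=0$ gives $1-b/k_0+2bz_0/k_0^2\ge0$. With $2bz_0\le\lambda_0/4$ and $k_0\ge\frac12$, this implies $y_0\le\gamma+\lambda_0/2$. Hence $\lambda_0\ge\frac23\gamma^2$, and

$$d\Phi/dn\ge\tfrac34\lambda_0\ge\tfrac12\gamma^2,\qquad \Gamma\ge\tfrac12\gamma^2(n_0-n).$$

Together with $\mathsf N^2=1/\gamma$ and (B4), this gives $\gamma/2\le n_0\le\frac54$. It also gives uniform exponential decay, and $\kappa$ stays bounded below while $R<\gamma$.

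A subsequence therefore converges as $P\downarrow P_*$ to a soliton with monotone densities and $n''(0)<0$. Its dark component has no zero, since a zero would force $v=0$ and $P_*\equiv\pi$. The limit is thus admissible and, by Lemma 2, nondegenerate. Appendix A extends the branch through it, so $P_*=0$.

By (D1), $v(0)=0$ and $1/E''(0)=2(\mathsf N+\mathsf I)>0$. The complex conjugate branch covers $[-\pi,0]$, and local uniqueness joins the two halves smoothly. This is the required loop, and $dH=v\,dP$ along it. The loop is compact, so the implicit function theorem gives its persistence under small changes of the parameters.

It remains to prove (7). Here integrals are over the whole line. At $P=0$ the energy is stationary under $n\to\sigma n(\sigma x)$, $\eta\to\sigma\eta(\sigma x)$, which preserves $N$. This yields

$$E(0)=-\int\Big[\tfrac12f'^2+\rho'^2+\frac{\eta\rho'^2}{2r}\Big]<0 .$$

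The interaction energy density equals $\frac12(\eta-bn)^2-\frac12\gamma^2n^2$. The Gagliardo–Nirenberg inequality then gives $E(0)>-\gamma^4N^3/24=-\gamma^2c_s/3$. Theorem 2 is proved. ∎

## Appendix E: The driven dynamics

Let $U=U_{P(t)}$ and $J=\int\mathrm{Im}\,\psi_+^*\psi_+'=N\dot X$. By (2),

$$\dot\Delta=F(J-Nv). \tag{E1}$$

The difference $J-Nv$ is of first order in $\mathsf d$. We show that this first-order part is a time derivative, up to small errors.

*Local functionals.* For a Hermitian matrix $K(x)$ and a real function $\beta(x)$, let

$$\mathcal G(\psi)=\int\big(\psi^\dagger K\psi+\beta\,\mathrm{Im}\,\psi^\dagger\psi'\big),\qquad Y\psi=-iK\psi-\beta\psi'-\tfrac12\beta'\psi .$$

Along the flow of a Hamiltonian $\mathcal H$, we have $\dot{\mathcal G}=-d\mathcal H(\psi)[Y\psi]$. For $\mathcal H=S$, the right side is the integral of a density that is invariant under a common constant phase and at most quadratic in $\psi'$. In our coordinates it is a polynomial in $\vartheta',\phi,\phi'$.

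*Modulation.* Put $\tilde\psi=e^{-i\alpha\Pi}\psi(\cdot+x_c)$. Fix $x_c$ and $\alpha$ by requiring $\mathcal G(\tilde\psi)=\mathcal G(U)$ for $\beta=0$ and the two localized choices $K=(|U_+|^2)'\,\Pi$ and $K=i[\Pi,UU^\dagger]$. The Jacobian of these conditions is triangular and invertible.

The states $\tilde\psi$ and $U$ have the same $P$ and $N$. Hence $\Delta=S(\tilde\psi)-S(U)$, and the coercivity of Appendix A gives $\mathsf d^2\le C\Delta$ for small $\mathsf d$.

The field $\tilde\psi$ evolves with the Hamiltonian

$$S-(\dot x_c-v)P+(\dot\alpha+\mu-Fx_c)N-F\!\int xn. \tag{E2}$$

Differentiating the two modulation conditions shows that both coefficients in parentheses are $O(\mathsf d+|F|)$.

*The corrector.* We first represent $\partial_PU$ as $YU$. This is possible because $|U|>0$. Take

$$\beta=-\frac{2}{|U|^2}\int_0^x\mathrm{Re}\,U^\dagger\partial_PU,\qquad V=i\big(\partial_PU+\beta U'+\tfrac12\beta'U\big),$$

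$$K=\frac{VU^\dagger+UV^\dagger}{|U|^2}-\frac{(U^\dagger V)\,UU^\dagger}{|U|^4}.$$

The quantity $U^\dagger V$ is real, so $K$ is Hermitian and $KU=V$. As $x\to\pm\infty$, $\beta$ tends exponentially to constants and $K$ to constant multiples of $1-\Pi$. These tails describe the emission of sound and must be cut off.

Let $\omega(x/L)$ be a smooth cutoff, equal to $1$ for $|x|\le L$ and $0$ for $|x|\ge2L$. Let $\mathcal G$ now have the coefficients $\omega(NK+x\Pi)$ and $\omega N\beta$. Put $G=\mathcal G(\tilde\psi)-\mathcal G(U)$. The Cauchy–Schwarz inequality gives

$$|G|\le C(\sqrt L\,\mathsf d+L\,\mathsf d^2). \tag{E3}$$

We compute $\dot G$ from (E2). There are four contributions.

1. The coefficient $\omega x\Pi$, evolved by $S$, gives $\int(x\omega)'(\mathrm{Im}\,\tilde\psi_+^*\tilde\psi_+'-vn)$. This equals $J-Nv+O(\mathsf d^2+L^{-1})$.

2. The coefficients $\omega NK$ and $\omega N\beta$, evolved by $S$, give zero at $\tilde\psi=U$. Derivatives of the cutoff have $L^2$ norm $O(L^{-1/2})$ and contribute $O(\mathsf d/\sqrt L)$. The rest of the linear term is $-N\,d^2S(U)[\partial_PU,\delta\psi]$. Differentiating $dS(U_P)=0$ in $P$ shows that this equals $-N(v'\delta P+\mu'\delta N)$. It is $O(\mathsf d^2)$, because $P$ and $N$ agree with those of $U$. The nonlinear remainder is also $O(\mathsf d^2)$.

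3. Without the cutoff, $YU=N\partial_PU-ix\Pi U$. This vector changes neither $P$ nor $N$. Hence the two modulation terms in (E2) contribute $O((\mathsf d+|F|)(\mathsf d+L^{-1}))$.

4. The force term gives $O(|F|)$, since $\beta$ is bounded and the off-diagonal part of $K$ is localized. The dependence of $U$, $K$ and $\beta$ on $P(t)$ gives $O(|F|(1+\sqrt L\,\mathsf d))$.

Choose $L=L_0/|F|$ with a small fixed $L_0$. Then

$$\dot G=J-Nv+O(\mathsf d^2+|F|),$$

and (E3) gives $|FG|\le\frac12\Delta+C|F|$. Combining these with (E1),

$$\Big|\frac{d}{dt}(\Delta-FG)\Big|\le C|F|\,(\Delta+|F|).$$

Gronwall's inequality yields (9). While the right side of (9) is small, a continuity argument keeps $\mathsf d$ small. The solution therefore continues to exist and the modulation remains defined. This proves Theorem 3. ∎
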